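\documentclass{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\supp{{\rm supp}\,}
\def\sgn{{\rm sgn}\,}
\def\fo{\mathring f}
\begin{document}
\title{On Regularity at the Center for Solutions of the Spherically Symmetric Einstein--Vlasov--Maxwell System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a spherically symmetric Einstein--Vlasov--Maxwell solution without particles of small angular momentum cannot break down in finite Schwarzschild time unless $2m/r$ reaches $5/9$, in the limit, at the center. For arbitrary data the same holds with $11/27$. The size of the data, the charge and the direction of motion of the particles are unrestricted.
\end{abstract}

\section{Introduction}
In \cite{NN}, Noundjeu and Noutchegueme construct local solutions of the asymptotically flat, spherically symmetric Einstein--Vlasov--Maxwell system, and show that a solution continues as long as the particle momenta are bounded. Noundjeu \cite{N}, extending the work of Rein, Rendall and Schaeffer \cite{RRS} on uncharged matter, localizes this criterion: to pass a time $T$ it is enough to bound the momenta near the central point $(T,0)$. The theory away from the center has since been developed by Andr\'easson \cite{A10}, by Dafermos and Rendall \cite{DR}, and for charged particles by Kehle and Unger \cite{KU}.

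At the center one looks for a criterion in terms of the scale invariant ratio $2m/r$, where $m$ is the Hawking mass. Christodoulou \cite{C93} gave such a criterion for a scalar field. For massless uncharged particles, Moschidis \cite{M} proves extendibility when $2m/r$ is below an unspecified small constant. For massive uncharged particles, Andr\'easson \cite{A07,A10} excludes a singularity when $2m/r\le 2/3$, provided that the angular momenta are bounded below and that \emph{all particles move inwards}.

How large can $2m/r$ be allowed to become if the particles are charged and move in both directions? Let $L$ be the squared angular momentum and $\fo$ the initial distribution. We show that the solution extends past $T$ if
\[
\limsup_{(t,r)\to(T,0)}\frac{2m}{r}<
\begin{cases}
11/27\approx0.407 & \text{for arbitrary } \fo,\\
24/49\approx0.490 & \text{if } \fo\le CL,\\
5/9\approx0.556 & \text{if } \fo\le CL^7 .
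\end{cases}
\]
The last case includes all data with $L$ bounded below on the support. The first case contains the theorem of \cite{N}, whose hypothesis forces $2m/r\to0$.

The main new estimate is a virial inequality for each single fast particle in the time dependent metric. It shows that such a particle cannot be trapped near the center while $2m/r<5/9$, and this constant is optimal for the energy conditions we use. A second estimate bounds the blue-shift of an infalling particle by an explicit power of the radius.

Several ideas are borrowed. Removing the pointwise matter terms from the characteristic system by a spacetime identity goes back to \cite{A07,A10}. The starting point of Lemma \ref{L:M} is a version of the static Buchdahl inequalities of \cite{A08,KS}; for compactness bounds on static isotropic stars with light rings see \cite{H}. The outgoing null coordinates are those of \cite{C86}. Playing a blue-shift bound against the boundedness of the distribution function is in the spirit of \cite{M}.

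Sect.\,2 puts the equations in scale invariant form. Sect.\,3 treats particles that avoid the center. Sect.\,4 contains the two interior estimates, and Sect.\,5 the regularity theorem.

\section{The Relevant Equations}
The particles have unit mass and charge $q$, and the metric is
\[
-e^{2\mu}dt^2+e^{2\lambda}dr^2+r^2d\Omega^2,\qquad e^{-2\lambda}=1-2m/r,
\]
with $\lambda(t,0)=0$ and $\lambda,\mu\to0$ as $r\to\infty$. For $x,v\in\mathbb R^3$ put $r=|x|$, $w=x\cdot v/r$, $L=|x\times v|^2$ and $E=\sqrt{1+v^2}$. Write
\[
F=e^{\mu-\lambda},\qquad \kappa=e^{2\lambda}-1,\qquad Q=q\int_0^r\bar r^2e^{\lambda}\int f\,dv\,d\bar r .
\]
The electric field is $Q/r^2$, in the units of \cite{NN,N}, and the Vlasov equation is
\begin{equation}\label{vl}
\partial_tf+\frac FE\,v\cdot\partial_xf-\Big(FE\,\partial_r\mu+w\,\partial_t\lambda-\frac{qe^\mu Q}{r^2}\Big)\frac xr\cdot\partial_vf=0 .
\end{equation}
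The components of the total stress-energy tensor are
\begin{align*}
\rho&=\int Ef\,dv+\frac{Q^2}{2r^4}, & p&=\int\frac{w^2}Ef\,dv-\frac{Q^2}{2r^4},\\
j&=\int wf\,dv, & 2p_T&=\int\frac{L}{r^2E}f\,dv+\frac{Q^2}{r^4}.
\end{align*}
We use the dimensionless quantities $(D,P,J,S)=8\pi r^2e^{2\lambda}(\rho,p,j,2p_T)$. They satisfy
\begin{equation}\label{ec}
|J|\le\tfrac12(D+P)\le D,\qquad 0\le S\le D-P,\qquad P\ge-4\pi e^{2\lambda}Q^2/r^2 .
\end{equation}
\emph{A prime denotes $r\partial_r$.} The Einstein equations give $m=4\pi\int_0^r\bar r^2\rho\,d\bar r$ and
\begin{equation}\label{ee}
2\lambda'=D-\kappa,\qquad 2\mu'=P+\kappa,\qquad 2r\,\partial_t\lambda=-FJ .
\end{equation}
The stress-energy tensor is divergence free, which reads
\begin{equation}\label{cl}
\partial_tD+\partial_r(FJ)=-\frac Fr\kappa J,\qquad
\partial_tJ+\partial_r(FP)=\frac Fr\Big(S-\frac\kappa2(D+P)\Big).
\end{equation}

Throughout, $\fo\ge0$ is smooth, spherically symmetric and compactly supported, the constraints hold initially, and the solution is regular on $[0,T[$ in the sense of \cite{NN}, with $T<\infty$. In particular $f$ is $C^1$ and $\lambda,\mu$ are $C^2$. We take the following facts from \cite{NN}. The ADM mass and the particle number are conserved, so $m$ and $Q$ are bounded. One has $\lambda\ge0$ and $\mu+\lambda\le0$, so $F\le1$. Finally there is the continuation criterion: \emph{if $E$ is bounded on the support of $f$ for $0\le t<T$, the solution extends regularly past $T$.}

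A \emph{particle} is a characteristic of (\ref{vl}) in the support of $f$, and $R(t)$ is its radius. Both $f$ and $L$ are constant along it. Where $R>0$, set
\[
\ell=\sqrt{1+L/R^2},\quad w=\ell\sinh\chi,\quad E=\ell\cosh\chi,\quad V=\tanh\chi,\quad\vartheta=1-\ell^{-2}.
\]
\emph{A dot denotes $d/ds$, where $ds=F\,dt/R$ along the particle.} By (\ref{vl}) and (\ref{ee}),
\begin{equation}\label{ch}
\dot R=VR,\qquad\dot\ell=-\vartheta V\ell,\qquad
\dot\chi=\vartheta-\tfrac12(\kappa+P-VJ)+\varepsilon,\qquad\varepsilon:=\frac{qQe^\lambda}{RE}.
\end{equation}

\section{The Restricted Regularity Theorem}
The next result is the charged version of \cite[Theorem 1]{A10}. We include a proof so that nothing below depends on the estimates of \cite{N}.

\begin{theorem}\label{T:ext}
For each $a>0$ there is $C_a$ such that $E(t_b)\le C_aE(t_a)$ for every particle with $R\ge a$ on an interval $[t_a,t_b]\subset[0,T[$.
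\end{theorem}
\textbf{Proof:} The function $N=e^{\mu+\lambda}=(1+\kappa)F\le1$ satisfies $N'=N(D+P)/2$. Thus $|\partial_t\kappa|=N|J|/r\le\partial_rN$, and the time derivative of $\int_a^\infty\kappa\,dr/r$ is at most $1/a$. Since $D=2\lambda'+\kappa$ and $\lambda\ge0$, it follows that $\int_a^\infty D\,dr/r$ is bounded on $[0,T[$. Hence so is $\omega_e=\frac12\int_R^\infty J\,dr/r$.

By (\ref{cl}), (\ref{ch}) and an integration by parts,
\[
\frac d{dt}(\chi+\omega_e)=\frac FR\Big(\vartheta-\frac\kappa2+\varepsilon\Big)+\frac12\int_R^\infty F\Big(S-P-\frac\kappa2(D+P)\Big)\frac{dr}{r^2}.
\]
Here $F$, $F\kappa$ and $Fe^\lambda$ are at most $1$, and the integrand is at most $4D/r^2$ in absolute value. So the right hand side is bounded, and $\chi$ changes by a bounded amount. As $L$ is bounded on the support, $\ell$ is bounded for $R\ge a$. The claim follows. \hfill$\Box$

\section{The Interior Problem}
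In this section we assume
\begin{equation}\label{hyp}
2m/r\le\theta<5/9\quad\text{on}\quad\mathcal U=[t_0,T[\,\times\,]0,r_0],\qquad r_0\le1,
\end{equation}
and consider particles with $L>0$ while they are in $\mathcal U$. Such particles never meet the center. Constants $C$ depend only on $\theta$, $q$ and $\|\fo\|_\infty$. Put $c=e^{-\lambda}$ and $\sigma=e^\lambda-1$. Then
\[
0\le\sigma<\tfrac12,\qquad\kappa=2\sigma+\sigma^2<\tfrac54,\qquad\tfrac23\sigma\le1-c\le\lambda\le\sigma .
\]
Since $f$ is bounded, $\int f\,dv\le C\rho^{3/4}$. H\"older's inequality and $2m<r$ then give $|Q|\le Cr^{3/2}$. Therefore
\begin{equation}\label{small}
P\ge-Cr,\qquad|\varepsilon|\le CR^{1/2}/E .
\end{equation}

For a particle at $(t,R)$ write $\zeta=r/R$ and $\langle h\rangle=\int_0^Rh\,dr/r$. The subscript $1$ on a field denotes its value at $r=R$. Let $\hat F=F/F_1$, and let $\bar\kappa$ be the maximum of $\kappa(t,\cdot)$ on $[0,R]$. Define
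\[
\omega=\tfrac12\langle\zeta^2J\rangle,\quad\eta=\tfrac43\langle\zeta^2\sigma\rangle,\quad\psi=\chi-\omega,\quad U=\tanh\psi,\quad Z=R\ell e^\eta\sinh\psi .
\]
The quantity $Z$ is a corrected form of $x\cdot v=R\ell\sinh\chi$. From $|J|\le D=2\lambda'+\kappa$ we get $|\omega|\le\bar\kappa$. In particular $\ell\cosh\psi$ is comparable to $E$.

By (\ref{cl}) and (\ref{ee}),
\begin{align*}
\dot\omega&=-\tfrac12(P-VJ)_1-2V\omega+\tfrac12\big\langle\zeta\hat F\big(P+S-\tfrac\kappa2(D+P)\big)\big\rangle,\\
\kappa_1&=\big\langle(\zeta\hat F\kappa)'\big\rangle=\big\langle\zeta\hat F\big(D+\tfrac\kappa2(D+P)\big)\big\rangle .
\end{align*}
Combining these with (\ref{ch}), the pointwise matter terms cancel:
\begin{equation}\label{psi}
\dot\psi=\vartheta+\varepsilon-B+2V\omega,\qquad B:=\tfrac12\langle\zeta\hat F(D+P+S)\rangle .
\end{equation}
By (\ref{ec}), $0\le B\le\langle\zeta\hat FD\rangle\le\kappa_1$. The derivative of $\log(\ell\cosh\psi)$ is $\vartheta(U-V)+U(\dot\psi-\vartheta)$, and $|U-V|\le|\omega|$. This gives the rough bound
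\begin{equation}\label{rough}
\Big|\frac d{ds}\log(\ell\cosh\psi)\Big|\le4\bar\kappa+|\varepsilon| .
\end{equation}

The constant $5/9$ enters through the following inequality. Set $\delta=1-2\sigma_1$, so that $1\ge\delta\ge3-2(1-\theta)^{-1/2}>0$.

\begin{lemma}\label{L:M}
The quantity $M:=1-B+2V\omega+U\dot\eta$ satisfies $M\ge\frac5{18}\delta^2-CR$.
\end{lemma}
\textbf{Proof:} Let $y=\frac23\zeta\hat Fe^\lambda$, $\xi=y-\zeta^2$ and $\nu=|U|$. Then $y'=y(1+\mu')$ and $y_1=1-\delta/3$. Also $y\le C\zeta$, because $\mu'\ge-Cr$.

\emph{Step 1.} From (\ref{ee}) and the identity $(1-c)(2+\kappa)-c\kappa=\sigma^2$,
\[
\big(3y(1-c)\big)'=\tfrac32y\big(cD+\sigma^2+(1-c)P\big).
\]
At $r=R$ we have $3y(1-c)=1-\delta$. Since $B\le\langle\zeta\hat FD\rangle=\frac32\langle ycD\rangle$, integration yields
\begin{equation}\label{s1}
1-B\ge\delta+\tfrac32\big\langle y\big(\sigma^2+(1-c)P\big)\big\rangle .
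\end{equation}

\emph{Step 2.} By (\ref{ee}), $\dot\eta=V\Delta-\langle yJ\rangle$, where
\[
\Delta=\tfrac43\big(\sigma_1-2\langle\zeta^2\sigma\rangle\big)=\Delta_+-\tfrac23\delta,\qquad
\Delta_+=\tfrac83\big\langle\zeta^2(\tfrac12-\sigma)\big\rangle\in[0,\tfrac23].
\]
Hence
\[
2V\omega+U\dot\eta=(V-U)(2\omega+U\Delta)+U^2\Delta-U\langle\xi J\rangle .
\]
As $\chi=\psi+\omega$, we have $V-U=\beta\omega$ with $0\le\beta\le1$. So the first term is at least $-\nu^2\Delta^2/8$. Using $\Delta^2\le\frac23\Delta_++\frac49\delta^2$ and $|J|\le D$, we obtain
\begin{equation}\label{s2}
2V\omega+U\dot\eta\ge\nu^2\big(\tfrac{11}{12}\Delta_+-\tfrac23\delta-\tfrac1{18}\delta^2\big)-\nu\langle D|\xi|\rangle .
\end{equation}

\emph{Step 3.} We have $\xi'=2\xi+\frac12y(\kappa+P-2)$ and $|\xi_1|=\delta/3$. Integrating the derivative of the Lipschitz function $2\lambda|\xi|$ gives
\begin{equation}\label{s3}
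\langle D|\xi|\rangle=\tfrac23\lambda_1\delta-\big\langle(4\lambda-\kappa)|\xi|\big\rangle+\big\langle\lambda y(2-\kappa-P)\,\sgn\xi\big\rangle .
\end{equation}
Together, (\ref{s1})--(\ref{s3}) show that
\[
M\ge\delta\Big(1-\tfrac23\nu^2-\tfrac1{18}\nu^2\delta-\tfrac23\nu\lambda_1\Big)+\Big\langle yP\big(\tfrac32(1-c)+\nu\lambda\,\sgn\xi\big)\Big\rangle+\langle I\rangle,
\]
where
\[
I=\tfrac32y\sigma^2+\tfrac{22}9\nu^2\zeta^2(\tfrac12-\sigma)+\nu(4\lambda-\kappa)|\xi|-\nu\lambda y(2-\kappa)\,\sgn\xi .
\]
Since $\nu\le1$ and $\lambda_1\le\sigma_1=(1-\delta)/2$, the first term is at least $\frac5{18}\delta^2$. Since $\frac32(1-c)\ge\sigma\ge\lambda$, the factor multiplying $yP$ lies in $[0,1]$. By (\ref{small}) the second term is therefore at least $-CR$.

\emph{Step 4.} It remains to show $I\ge0$. We have $4\lambda\ge\frac83\sigma\ge\kappa$ and $\kappa<2$, so this is clear where $\xi\le0$. Where $\xi>0$, substitute $y=\zeta^2+\xi$ and put $h=\frac12-\sigma$:
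\[
I=\xi\Big[\tfrac32\sigma^2+\nu(2+\kappa)(\lambda-\tanh\lambda)\Big]+\zeta^2\Big[\tfrac32\sigma^2+\tfrac{22}9\nu^2h-\nu\lambda(2-\kappa)\Big].
\]
The first bracket is nonnegative. For the second, use $\lambda\le\sigma$ and $2-\kappa=\frac34+3h-h^2\le\frac32\sigma+\frac92h$. They bound it from below by
\[
\tfrac32\sigma^2(1-\nu)+h\nu\big(\tfrac{22}9\nu-\tfrac92\sigma\big).
\]
If $\nu\ge2\sigma$, both terms are nonnegative. If $\nu<2\sigma$, then $1-\nu\ge2h$, and the expression is at least $h(3\sigma^2-\frac92\sigma\nu+\frac{22}9\nu^2)$. This is nonnegative because $\frac{81}4<\frac{88}3$. \hfill$\Box$

\begin{proposition}[Virial inequality]\label{P:vir}
There are $a_0,E_0>0$ such that the following holds if $r_0$ is small enough, all three depending only on $\theta$, $q$ and $\|\fo\|_\infty$. On any interval on which $E\ge E_1\ge E_0$,
\begin{equation}\label{vir}
\dot Z\ge a_0RE,\qquad\int\frac{L}{R^2E^2}\,ds\le C .
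\end{equation}
Moreover, on such an interval,
\begin{equation}\label{rad}
1\pm V\le C\Big(\frac1{E_1^2}+\frac L{R^2E^2}\Big)\qquad\text{where }\pm Z\le0 .
\end{equation}
\end{proposition}
\textbf{Proof:} By (\ref{ch}) and (\ref{psi}),
\[
\dot Z=R\ell e^\eta\cosh\psi\,\big[M+\varepsilon-\ell^{-2}(1-UV)\big].
\]
Now $1-UV=\cosh\omega/(\cosh\chi\cosh\psi)$, so $\ell^{-2}(1-UV)\le C/E^2$. Lemma \ref{L:M} and (\ref{small}) give the first inequality for small $r_0$ and large $E_0$. Since $\sqrt{L+Z^2}\le CRE$, it implies
\[
\int\frac L{R^2E^2}\,ds\le C\int_{-\infty}^\infty\frac{L\,dZ}{(L+Z^2)^{3/2}}=2C .
\]
If $\pm Z\le0$, then $\pm\chi\le|\omega|\le\frac54$. Hence $1\pm V=e^{\pm\chi}/\cosh\chi\le C\ell^2/E^2$, which gives (\ref{rad}). \hfill$\Box$

\medskip
Thus $Z$ changes sign at most once while a particle is fast. We now estimate the energy gained before this happens. Define the outgoing light rays $t=t(u,r)$ by $\partial_rt=1/F$ and $t(u,0)=u$. Let $\mathcal V$ be the part of $\mathcal U$ covered by the rays with $u\ge t_0$, and put $H=E-w=\ell e^{-\chi}$.

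\begin{proposition}[Blue-shift estimate]\label{P:blue}
Suppose that $\kappa\le\kappa_0\le\frac54$ on $\mathcal U$, that $n\in\{5,6,7\}$, and that
\begin{equation}\label{cond}
A:=2(n-1)(n-2)-2\kappa_0\le(1+\kappa_0)(n-1)\big(2n-4-n\log(1+\kappa_0)\big).
\end{equation}
Let $\gamma=n-5+n\log(n^2/A)$. Along each particle in $\mathcal V$ there is a function $W$ with $0\le W\le C$ and
\begin{equation}\label{blue}
\frac d{ds}\big(\log(e^\lambda H)-W\big)\le-\gamma V+C(1+V)+|\varepsilon| .
\end{equation}
\end{proposition}
\textbf{Proof:} We use the coordinates $(u,r)$. \emph{In this proof, $\partial_r$, the prime and $\langle\cdot\rangle$ are taken along the ray through the particle.} Put
\[
G=F\,\partial_ut,\qquad b=\tfrac12(D+P)-J\ge0,\qquad\tau=\tfrac12(D-P)\ge\tfrac12S\ge0 .
\]
Equations (\ref{ee}), and the difference of the two laws (\ref{cl}), become
\begin{equation}\label{bondi}
2\lambda'=b+\tau-\kappa,\quad G'=(\kappa-\tau)G,\quad2\partial_ub=\partial_r\big((b-\tau)G\big)+\frac Gr(\kappa b-S).
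\end{equation}
Along the particle $\dot u=(1-V)R/G_1$, and (\ref{ee}), (\ref{ch}) give
\[
\frac d{ds}\log(e^\lambda H)=-\vartheta(1+V)-\varepsilon+\frac{1-V}2(\kappa-\tau)_1+\frac{1+V}2\,b_1 .
\]
Take $W=\langle\zeta^nb\rangle$, which is bounded because $0\le b\le2\lambda'+\kappa$. With $\varphi=G/(\zeta G_1)$, (\ref{bondi}) yields
\begin{align*}
\dot W&=Vb_1-nVW+\frac{1-V}2\Big[(b-\tau)_1+\big\langle\zeta^n\varphi\big((\kappa-n+1)b+(n-1)\tau-S\big)\big\rangle\Big],\\
\kappa_1&=\big\langle(\zeta^n\varphi\kappa)'\big\rangle=\big\langle\zeta^n\varphi\big((n-2)\kappa+(1+\kappa)b+\tau\big)\big\rangle .
\end{align*}
The terms $b_1$ and $\tau_1$ cancel on subtraction. Using $S\le2\tau$ we find
\begin{gather*}
\frac d{ds}\big(\log(e^\lambda H)-W\big)\le\frac{1-V}2\,\Gamma+\frac{1+V}2\,nW+|\varepsilon|,\\
\Gamma:=\Big\langle\zeta^n\Big[\varphi\big(nb-(n-4)\tau+(n-2)\kappa\big)-nb\Big]\Big\rangle .
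\end{gather*}
It therefore suffices to prove $\Gamma\le\gamma$.

Let $d=\log\frac{1+\kappa_0}{1+\kappa}\in[0,\log(1+\kappa_0)]$ and
\[
\Pi=\zeta^n\big[\varphi(2n-4-nd)-n(\log\varphi-d)\big].
\]
Then $\Pi$ tends to $0$ at the center and $\Pi_1=2n-4$. Since $d'=\kappa-b-\tau$ and $(\log\varphi)'=\kappa-\tau-1$, subtracting the integrand of $\Gamma$ from $\Pi'$ gives
\begin{gather}
2n-4-\Gamma=\Big\langle\zeta^n\big[\varphi(\Lambda+nd\tau)-n^2(\log\varphi-d)+n\big]\Big\rangle,\label{cal}\\
\Lambda:=2(n-1)(n-2)-2\kappa-nd(n-1+\kappa).\notag
\end{gather}
Regard $e^d\Lambda$ as a function of $d$, with $\kappa=(1+\kappa_0)e^{-d}-1$. Its second derivative is $e^d(6-2n-n(n-2)d)<0$. Its values at the two ends of the range of $d$ are the two sides of (\ref{cond}). Hence $e^d\Lambda\ge A$.

With $z=\varphi e^{-d}$, the bracket in (\ref{cal}) is thus at least
\[
Az-n^2\log z+n\ \ge\ n^2+n-n^2\log(n^2/A).
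\]
Since $\langle\zeta^n\rangle=1/n$, we conclude that $\Gamma\le\gamma$. \hfill$\Box$

\medskip
We shall apply this in three cases. In the table, $\kappa_0=\theta_k/(1-\theta_k)$ and $\gamma_k=(k+1)/(k+2)$.
\[
\begin{array}{c|c|c|c|c|c|c|c}
k&\theta_k&\kappa_0&n&A&\log(1+\kappa_0)&\gamma&\gamma_k\\ \hline
0&11/27&11/16&5&22.625&<0.525&5\log(200/181)&1/2\\
1&24/49&24/25&6&38.08&<0.68&1-6\log(238/225)&2/3\\
7&5/9&5/4&7&57.5&<0.82&2-7\log(115/98)&8/9
\end{array}
\]
The right hand side of (\ref{cond}) exceeds $22.78$, $38.41$ and $57.51$ respectively, so (\ref{cond}) holds. In each case
\begin{equation}\label{gap}
0<\gamma<\gamma_k .
\end{equation}
For $k=0$ the upper bound follows from $e^{1/10}>221/200>200/181$. For the other two, the inequality $\log z\ge2(z-1)/(z+1)$, valid for $z\ge1$, gives $\gamma\le307/463<2/3$ and $\gamma\le188/213<8/9$.

\section{The Regularity Theorem}
\begin{theorem}\label{T:main}
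Let $(k,\theta_k)$ be one of $(0,\frac{11}{27})$, $(1,\frac{24}{49})$, $(7,\frac59)$. Consider a regular solution on $[0,T[$, $T<\infty$, whose initial datum satisfies $\fo\le C_0L^k$ for some $C_0$; for $k=0$ this is no restriction. If
\[
\limsup_{(t,r)\to(T,0)}\frac{2m(t,r)}r<\theta_k,
\]
then the solution has a regular extension past $T$.

In particular, if $L\ge L_0>0$ on $\supp\fo$, then either the maximal solution is global to the future, or this upper limit is at least $5/9$ at its final time.
\end{theorem}
\textbf{Proof:} Choose $\theta<\theta_k$, $t_0$ and $r_0$ so that (\ref{hyp}) and Proposition \ref{P:vir} hold. Next choose $r_1\le r_0$, and then $t_1<T$, such that
\[
[t_1,T[\,\times\,]0,r_1]\subset\mathcal V,\qquad T-t_1<r_1/2 .
\]
By (\ref{gap}) we can fix $\tilde\gamma\in\,]\gamma,\gamma_k[$. Let $E_1\ge E_0$ be a large number that exceeds $E$ on $\supp f(t_1)$. After $E_1$ we choose a small $r_*<r_1/4$ with $r_*^{-\gamma_k}>2E_1$. Constants $C$ may now depend on $C_0$, but not on $E_1$ or $r_*$.

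Let $t_2\in\,]t_1,T]$ be maximal with the property
\begin{equation}\label{boot}
E\le r_*^{-\gamma_k}\quad\text{on }\supp f(t)\cap\{|x|\le r_*\}\quad\text{for }t_1\le t<t_2 .
\end{equation}
We shall show that $t_2=T$.

\emph{Step 1: the fields near the center.} We have $f\le C_0L^k\le C_0(rE)^{2k}$ and $(2k+4)\gamma_k=2k+2$. So (\ref{boot}) and $|Q|\le Cr^{3/2}$ give
\[
r^2\rho\le C(r/r_*)^{2k+2}+Cr\qquad(r\le r_*).
\]
The same bound follows for $2m/r$, and hence for $\kappa$. With (\ref{small}) and $\kappa<\frac54$, every particle in $\mathcal U$ with $L>0$ satisfies, for $t_1\le t<t_2$,
\begin{equation}\label{g}
\bar\kappa+|\varepsilon|\le Cg(R),\qquad g(r):=\min\{1,r^2/r_*^2\}+r^{1/2}.
\end{equation}
Put $\mathcal G(R)=\int_0^Rg\,dr/r$. Then $g\le2$ on $[0,1]$ and $\mathcal G(2r_*)\le4$.

Now take a particle with $L>0$ such that $R\le2r_*$ and $E>E_1$ at some time $t_c\in[t_1,t_2[$. Since $|dR/dt|\le1$, it lies in $\mathcal V$ during $[t_1,t_c]$. Let $t_a$ be the last time before $t_c$ at which $E=E_1$. By (\ref{vir}), $Z$ increases on $[t_a,t_c]$. Let $t_b$ be the first time in $[t_a,t_c]$ at which $Z\ge0$ or $R\le2r_*$.

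\emph{Step 2: the interval $[t_a,t_b]$.} We claim that
\begin{equation}\label{fall}
E(t_b)\le CE_1r_*^{-\tilde\gamma}.
\end{equation}
We may assume $t_a<t_b$. On this interval $Z\le0$ and $2r_*\le R\le1$. Let $s_*$ be its length in the parameter $s$. By (\ref{ch}), (\ref{vir}) and (\ref{rad}),
\[
-\int V\,ds=\log\frac{R(t_a)}{R(t_b)}\le\log\frac1{r_*},\qquad\int(1+V)\,ds\le\frac{Cs_*}{E_1^2}+C .
\]
Adding these gives $s_*\le2\log(1/r_*)+C$ for large $E_1$. Integrating (\ref{blue}) and using $|\varepsilon|\le C/E_1$, we get
\[
\log\frac{H(t_b)}{H(t_a)}\le\Big(\gamma+\frac C{E_1}\Big)\log\frac1{r_*}+C .
\]
Take $E_1$ so large that $\gamma+C/E_1\le\tilde\gamma$. We have $H(t_a)\le2E_1$. Also $E(t_b)\le CH(t_b)$, because $\chi\le\frac54$ when $Z\le0$. This proves (\ref{fall}).

\emph{Step 3: the interval $[t_b,t_c]$.} Split it into a first part with $Z\le0$ and a second with $Z\ge0$, either of which may be absent. Note that $d\mathcal G(R)/ds=g(R)V$.

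If the first part is present, it begins with $R\le2r_*$, so on it $-\int gV\,ds\le4$. The second part ends with $R\le2r_*$, so on it $\int gV\,ds\le4$. On each part, with the appropriate sign, (\ref{vir}) and (\ref{rad}) give
\[
\int g\,ds\le4+\int g\,(1\pm V)\,ds\le C+\frac C{E_1^2}\int g\,ds .
\]
Hence $\int g\,ds\le C$ for large $E_1$, and we now fix $E_1$. By (\ref{rough}), (\ref{g}) and (\ref{fall}),
\[
E(t_c)\le CE(t_b)\le CE_1r_*^{-\tilde\gamma}.
\]

\emph{Step 4: conclusion.} Since $\tilde\gamma<\gamma_k$, we can fix $r_*$ so small that the last bound is at most $\frac12r_*^{-\gamma_k}$. Points with $L>0$ are dense in $\supp f(t)$, and none of the constants depends on $L$. Therefore
\[
E\le\tfrac12r_*^{-\gamma_k}\quad\text{on }\supp f(t)\cap\{|x|<2r_*\}\quad\text{for }t_1\le t<t_2 .
\]
If $t_2<T$, continuity of the characteristic flow on the compact support would extend (\ref{boot}) beyond $t_2$. So $t_2=T$.

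Any particle with $R>r_*$ at a time $t\ge t_1$ can be followed back either to time $t_1$ or to the last time at which $R=r_*$. There its energy is at most $r_*^{-\gamma_k}$. Theorem \ref{T:ext} with $a=r_*$ then bounds $E$ on the whole support, and the continuation criterion applies.

For the last assertion, note that $\fo\le\|\fo\|_\infty L_0^{-7}L^7$. \hfill$\Box$

\medskip
Theorem \ref{T:main} contains \cite[Theorem 5.1]{N}. Indeed, suppose the momenta are bounded near $(T,0)$. On any interval $[0,r]$ there on which $2m/r\le\frac12$, one has $|Q|\le Cr^3$ and $\rho\le C$, and so $2m/r\le Cr^2$. By continuity in $r$ this bound holds on a neighborhood of $(T,0)$, and the upper limit is zero.

We do not claim that the three thresholds are optimal for Vlasov matter. However, Proposition \ref{P:vir} cannot be derived from (\ref{ec})--(\ref{ch}) for any $\theta>5/9$.

To see this, let $\theta$ be slightly larger than $5/9$. Take a smooth, nondecreasing, static $\lambda$ which vanishes for $r\le1$ and has $2m/r=\theta$ at $r=1+h$. Put $Q=J=0$, $S=D-P$ and $\mu'=2\sigma-X$, with $D$ and $P$ defined by (\ref{ee}). Then (\ref{cl}) reduces to
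\[
X'=X(\lambda'-1-4\sigma+X)+3\sigma^2,\qquad X(1)=0 .
\]
For small $h$ the solution satisfies $0\le X\le Ch\sigma^2$ on $[1,1+h]$. Hence $P=2\sigma-\sigma^2-2X$ lies in $[0,D]$, and (\ref{ec}) holds.

At $r=1+h$ we have $\mu'=2\sigma-O(h)>1$, so $\mu'$ takes every value in $]0,1[$. By (\ref{ch}), at each such radius there is a circular orbit with $\chi=0$, $\vartheta=\mu'$ and $E^2=(1-\mu')^{-1}$. These orbits have arbitrarily large energy and constant $Z$. By scaling, the example fits into any ball around the center.

\begin{thebibliography}{99}
\bibitem{A07} H. Andr\'easson, On global existence for the spherically symmetric Einstein--Vlasov system in Schwarzschild coordinates, Indiana Univ. Math. J. 56 (2007), 523--552.
\bibitem{A08} H. Andr\'easson, Sharp bounds on $2m/r$ of general spherically symmetric static objects, J. Differential Equations 245 (2008), 2243--2266.
\bibitem{A10} H. Andr\'easson, Regularity results for the spherically symmetric Einstein--Vlasov system, Ann. Henri Poincar\'e 11 (2010), 781--803.
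\bibitem{C86} D. Christodoulou, The problem of a self-gravitating scalar field, Commun. Math. Phys. 105 (1986), 337--361.
\bibitem{C93} D. Christodoulou, Bounded variation solutions of the spherically symmetric Einstein-scalar field equations, Comm. Pure Appl. Math. 46 (1993), 1131--1220.
\bibitem{DR} M. Dafermos and A. D. Rendall, An extension principle for the Einstein--Vlasov system in spherical symmetry, Ann. Henri Poincar\'e 6 (2005), 1137--1155.
\bibitem{H} S. Hod, Lower bound on the compactness of isotropic ultra-compact objects, arXiv:1810.03618.
\bibitem{KS} P. Karageorgis and J. G. Stalker, Sharp bounds on $2m/r$ for static spherical objects, Class. Quantum Grav. 25 (2008), 195021.
\bibitem{KU} C. Kehle and R. Unger, Extremal black hole formation as a critical phenomenon, arXiv:2402.10190.
\bibitem{M} G. Moschidis, The characteristic initial-boundary value problem for the Einstein--massless Vlasov system in spherical symmetry, arXiv:1812.04274.
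\bibitem{N} P. Noundjeu, On a regularity theorem for solutions of the spherically symmetric Einstein--Vlasov--Maxwell system, arXiv:gr-qc/0406021.
\bibitem{NN} P. Noundjeu and N. Noutchegueme, Local existence and continuation criterion for solutions of the spherically symmetric Einstein--Vlasov--Maxwell system, Gen. Relativ. Gravit. 36 (2004), 1373--1398; arXiv:gr-qc/0311081.
\bibitem{RRS} G. Rein, A. D. Rendall and J. Schaeffer, A regularity theorem for solutions of the spherically symmetric Vlasov--Einstein system, Commun. Math. Phys. 168 (1995), 467--478.
\end{thebibliography}
\end{document}
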